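\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bB}{\mathbf B}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Failure of backward uniqueness]{Failure of Backward Uniqueness for Mean Curvature Flow through Singularities\\ in Almost Euclidean Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a smooth metric on $\R^3$, arbitrarily close to the Euclidean one in $C^\infty$, and two different mean convex tori whose mean curvature flows become identical before they vanish. Thus the backward uniqueness that Daniels-Holgate and Hershkovits conjectured for Euclidean space fails in Riemannian three-manifolds, even for mean convex flows whose first singularities are two Type I neckpinches.
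\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega_0$ be a compact region with smooth boundary $M_0$ in a complete Riemannian manifold with Ricci curvature bounded below. Let $\Omega_t$ be its level set flow and $M_t$ the outermost mean curvature flow of $M_0$. If $M_0$ has positive mean curvature, there is no fattening and $M_t=\partial\Omega_t$, see \cite{Wh,HW}.

We study the following question of backward uniqueness through singularities. Suppose that $M^1_0$ and $M^2_0$ are connected, and that $M^1_t=M^2_t$ at some time strictly before extinction. Must $M^1_0=M^2_0$? Connectedness is needed, since otherwise one could add a small sphere to one of the surfaces.

For smooth compact flows the answer is yes, also in a Riemannian ambient space, see \cite{Hu,Ko,LM}. For singular flows the known results concern Euclidean space. L.~Wang \cite{Wa} used the method of Escauriaza, Seregin and \v Sver\'ak \cite{ESS} to show that a self-shrinker is determined by the cone of a conical end. Daniels-Holgate and Hershkovits \cite{DH} proved backward uniqueness for compact flows with asymptotically conical singularities, and conjectured that the answer is always yes for surfaces in $\R^3$ \cite[Conjecture 1]{DH}. With Sz\'ekelyhidi \cite{DHS} they obtained a linear backward uniqueness theorem at nondegenerate cylindrical singularities, and deduced that a generic flow in $\R^3$ has finitely many singularities. For planar curves, a local backward uniqueness theorem is the main tool in \cite{ASS}. In the negative direction, Huang and Zhao \cite{HZ} constructed Tychonoff type solutions, but these are only local graphs.

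We show that for closed surfaces in smooth Riemannian manifolds the answer is no.

\begin{theorem}\label{main}
For every integer $m\ge0$ and every $\epsilon>0$ there is a smooth metric $g$ on $\R^3$, Euclidean outside a compact set and with $\|g-g_{\rm Euc}\|_{C^m}<\epsilon$, for which the following holds. There are two smooth embedded tori $M^1_0,M^2_0$ of positive mean curvature and times $0<T<t_1<t_2$ such that:
\begin{enumerate}
\item[(a)] For $0\le t<T$ both flows are smooth, $M^1_t\ne M^2_t$, and their second fundamental forms are bounded by $C(T-t)^{-1/2}$. At time $T$ each flow has exactly two singular points, where the tangent flow is a round cylinder of multiplicity one.
\item[(b)] $M^1_t=M^2_t$ for all $t\ge t_1$, and these sets are nonempty for $t\le t_2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem does not decide the conjecture of \cite{DH} for the Euclidean metric itself. It shows that no proof of that conjecture can be stable under small smooth changes of the metric, even for mean convex surfaces. Taking products with long circles, and embedding them as in Step 2 of Section 2, gives merging mean convex flows in almost Euclidean metrics on $\R^{n+1}$ for every $n\ge2$.
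\end{remark}

At time $T$ our tori pinch into a large lobe and a small one. The two large lobes coincide, and the small lobes soon disappear. Near each tip, the small lobe has infinitely many bulges of radius $2^{-j}$, separated by necks of radius about $4^{-j}$. A neck damps an angular Fourier mode very strongly. Beyond the neck, the mode is therefore hidden under a Tychonoff type wave until just before time $T$. In the short time that remains it can be exchanged for a mode of higher frequency. Repeating this at each bulge gives an approximate solution of the linearized flow whose final value vanishes on the large lobe.

Exchanging Fourier modes is the classical device of Pli\'s \cite{Pl}, Miller \cite{Mi} and Meshkov \cite{Me}. Changing the ambient metric to turn an approximate singular solution into an exact one is an idea of Simon \cite{Si}, which Tsiamis \cite{Ts} used to prescribe singular sets of mean convex flows. Here one metric has to serve two flows that sweep out the same region and touch each other. We now state the steps precisely.

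\medskip
\emph{Notation.} Fix $\ell\ge8$ and let $\T=\R/2\ell\mathbb Z$, represented by $[-\ell,\ell]$. On $\T\times\R^2$ we use the flat metric $g_0=dz^2+d\rho^2+\rho^2d\theta^2$. The integer $J$ is always assumed large, and $o(1)$ refers to $J\to\infty$. The positive constants $c,C,N$ may depend on $\ell$ and on the exponents and orders of derivatives involved, but never on $J$ or on the index $j$ below. We write $f=O(h^\infty)$ if $|f|\le C_mh^m$ for every $m$. We fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[\frac32,\infty)$. Put
\[
\lambda_j=2^j,\qquad s_0=\lambda_J^{-7},\qquad x=x(z)=(2/J-|z|)^{-1}\quad\text{for }|z|<2/J .
\]

Choose smooth $\eta_1,\eta_2:[0,1]\to[0,1]$ that vanish on $[0,\frac12]$, with $\eta_2=1$ on $[\frac58,\frac34]$ and with $\eta_1=1$, $\eta_2=0$ near $1$. Let $E(x)=J$ for $x\le J$, and $E(j+\tau)=j+\eta_1(\tau)+j\eta_2(\tau)$ for $j\ge J$, $0\le\tau\le1$. Define an even function $q$ on $\T$ by $q(\pm2/J)=0$ and
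\[
q(z)=\begin{cases}\frac12\,4^{-E(x)},&|z|<2/J,\\[2pt]
\epsilon_0\exp\big(-\frac1{z-2/J}-\frac1{2\ell-2/J-z}\big),&2/J<z<2\ell-2/J.\end{cases}
\]
The radius of the first torus at time $T$ will be $\sqrt{2q}$. The $z$-derivatives of $E(x(z))$ are bounded by powers of $x$. Hence, for a small absolute constant $\epsilon_0$ and all $i$ and $\varepsilon>0$,
\begin{equation}\label{q}
|q^{(i)}|\le Cq^{1-\varepsilon},\qquad q+|q''|+(q')^2/q\le\tfrac1{100}.
\end{equation}
Let
\[
\sigma=s+q(z),\qquad D=\{(z,s):\ s>-q(z)/2,\ |s|\le4s_0\}.
\]
On $D$ we have $\sigma\ge|s|$ and $\sigma\ge q/2$. Let $\cS$ be the class of functions on $D$ with $|\partial_z^i\partial_s^lf|\le C\sigma^{-l-\varepsilon}$ for all $i,l$ and $\varepsilon>0$.

\begin{lemma}\label{back}
There is $y\in\sigma(1+s\cS)$, even in $z$ and with $\frac12\le y_s\le2$, with the following property. Put $r=\sqrt{2y}$ and introduce coordinates $(z,\theta,s)$ by $\rho=r(z,s)$. Then there is a metric $g_1=g_0+\eta(z,s)\,ds^2$ in which the level sets of $s$, for $0<s\le2s_0$, move by mean curvature with time $-s$. The function $\eta$ vanishes unless $0<s<3s_0$, and all its derivatives are $O(|s|^\infty)$.
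\end{lemma}

The level sets have the orthonormal frame $e_1=\sqrt a\,\partial_z$, $e_2=r^{-1}\partial_\theta$, where $a=(1+r_z^2)^{-1}$. We write $\nabla$ for the gradient along them, and we write matrices in this frame. For a field $B$ of symmetric trace-free $2\times2$ matrices, define $g_B$ by
\[
g_B^{-1}=g_1^{-1}+\sum_{i,k}(e^B-I)_{ik}\,e_i\otimes e_k .
\]
This changes neither the volume form nor the ambient gradient of $s$. So the level sets of $s$ move by mean curvature in every $g_B$.

For a small function $u$ let $\Phi_u(z,\theta,s)=(z,\theta,s+u(z,\theta,s))$. The images of the level sets under $\Phi_u$ move by mean curvature in the metric $g_{B\circ\Phi_u^{-1}}$ if and only if
\[
\cF(u,B):=1+u_s-|ds-u_zdz-u_\theta d\theta|\,H=0 .
\]
Here $H$ is the mean curvature of the image, and $H$ and the norm are computed in that metric. The expression $\cF$ is a function of $(z,s)$ and of
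\[
\bu=(u,u_s,u_z,u_\theta,u_{zz},u_{z\theta},u_{\theta\theta}),\qquad \bB=(B,B_s,B_z,B_\theta).
\]

\begin{lemma}\label{expand}
For $0<s\le s_0$, $|\bu|\le\min(\sigma/4,s_0)$ and $|\bB|\le1$,
\begin{equation}\label{F}
\cF(u,B)=Lu+\dv_\mu\big((e^B-I)\nabla u\big)+Q(u,B),
\end{equation}
where
\[
L=\partial_s+a\partial_z^2+b\partial_z+r^{-2}\partial_\theta^2,\qquad
\dv_\mu Z=\mu^{-1}\partial_z(\mu Z^z)+\partial_\theta Z^\theta ,
\]
and $Q=\sum Q_{ik}(z,s,\bu,\bB)\bu_i\bu_k$. All derivatives of $Q_{ik}$ are bounded by powers of $1/\sigma$. The functions $a$, $b$, $\sqrt\sigma\mu$ belong to $\cS$, with $\frac12\le a\le1$ and $c\le\sqrt\sigma\mu\le C$. The operator $L$ commutes with $z\mapsto-z$. Over an interval on which $q$ is constant, $r^2=2\sigma$, $a=1$, $b=0$ and $\mu=1/r$.
\end{lemma}

Choose a smooth nondecreasing $\eta_3$ with $\eta_3(\tau)=0$ for $\tau\le0$ and $\eta_3(\tau)=\tau$ for $\tau\ge1$. Set $\kappa(z)=2^{-7(J+\eta_3(x-J))}$ for $|z|<2/J$, and $\kappa=0$ elsewhere. Then $\kappa\le\min(q,s_0)$. On $X=\T\times S^1\times(0,s_0]$ we use the scale
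\[
K=(s+\kappa(z))^{-1}.
\]
It is nondecreasing in $|z|$, satisfies $K\ge\max(1/\sigma,1/(2s_0))$, and its derivatives of order $i$ are $O(K^{i+1})$. The next two propositions are the core of the paper. Here and below, ``all derivatives'' includes order zero.

\begin{proposition}\label{approx}
There are smooth functions $w(z,\theta,s)$ and $A(z,s)>0$ on $X$ such that:
\begin{enumerate}
\item[(i)] For each $(z,s)$, $w=\sum_\alpha\re(w_\alpha e^{ik_\alpha\theta})$, with at most three terms and distinct positive integers $k_\alpha$, and $A=\sum_\alpha|w_\alpha|$.
\item[(ii)] $A\le e^{-\sqrt K}$ and $|A_z|+|A_s|\le CK^3A$. Each derivative of $w$ and of $A$ is $O(K^NA)$.
\item[(iii)] $A(z',s)\le3A(z,s)$ if $0\le z\le z'\le\ell$ or $-\ell\le z'\le z\le0$. Any two values of $A$ on $\{|z|\le\lambda_J^{-4}\}$ have ratio at most $C$.
\item[(iv)] All derivatives of $Lw$ are $O(K^{-\infty})A$.
\end{enumerate}
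\end{proposition}

\begin{proposition}\label{exact}
There are smooth $v$ and $B$ on $X$ such that $\cF(w+v,B)=0$ and all derivatives of $v/A$ and of $B$ are $O(K^{-\infty})$.
\end{proposition}

Section 2 deduces Theorem \ref{main} from these statements, and Section 3 proves the two propositions. Lemmas \ref{back} and \ref{expand} and a WKB construction are proved in the Appendix.

\section{Proof of Theorem \ref{main}}

\emph{Step 1: the metric near the tori.} Let $u=w+v$ and $T=s_0/2$. By the two propositions,
\begin{equation}\label{flat}
\text{all derivatives of $u$ and $B$ are }O\big((|s|+\kappa)^\infty\big).
\end{equation}
In particular $u$ and $B$ extend smoothly to $s=0$. We extend them to $D\times S^1$ in three steps, keeping \eqref{flat} and their values for $0\le s\le T$.

First multiply them by $\chi(2s/s_0)$. This preserves \eqref{flat} because $1/s_0\le2K$. Next define them for $s<0$ by Seeley's formula \cite{Se},
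\[
f(s)=\sum_{i\ge0}d_if(-2^is).
\]
The fixed numbers $d_i$ satisfy $\sum|d_i|2^{il}<\infty$ and $\sum d_i(-2^i)^l=1$ for every $l\ge0$. So the extension is smooth, satisfies \eqref{flat}, and vanishes for $|s|\ge s_0$. Finally, for $s<0$ multiply by $\chi(-4s/q)$. Where this factor is not locally constant, $q$ is comparable to $|s|+\kappa$, so \eqref{flat} still holds.

We have $|u_s|\le\frac12$ and $|u|\le\frac12(|s|+\kappa)$, and $u=0$ if $s\le-3q/8$ or $|s|\ge s_0$. Hence $\Phi_u$ is a diffeomorphism of $D\times S^1$ that changes $|s|+\kappa$ by a bounded factor. Let $g=g_{B\circ\Phi_u^{-1}}$.

Passing from $(z,\theta,s)$ to Cartesian coordinates costs powers of $1/\sigma$, and $\sigma\ge(|s|+\kappa)/3$. Therefore all Cartesian derivatives of $g-g_0$ are $O((|s|+\kappa)^\infty)$. The support of $g-g_0$ approaches the boundary of the coordinate region only at the two points
\[
p_\pm=\{z=\pm2/J,\ \rho=0\},
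\]
and $|s|+\kappa\to0$ there. So $g$ extends by $g_0$ to a smooth metric on $\T\times\R^2$, equal to $g_0$ for $\rho\ge\frac12$. Since $|s|+\kappa\le5s_0$, we have $g\to g_0$ in $C^\infty$ as $J\to\infty$.

\medskip
\emph{Step 2: the metric on $\R^3$.} Identify $\{\rho<2\}$ with the tubular neighborhood of a round circle of length $2\ell$ in $\R^3$. There
\[
g_{\rm Euc}=(1+\pi\ell^{-1}\rho\cos\theta)^2dz^2+d\rho^2+\rho^2d\theta^2 .
\]
Replace $g$ by $\chi(\rho)g+(1-\chi(\rho))g_{\rm Euc}$. This is a metric on $\R^3$ and is unchanged for $\rho\le1$. It is $\epsilon$-close to $g_{\rm Euc}$ in $C^m$ if we take first $\ell$ and then $J$ large.

\medskip
\emph{Step 3: the flows up to time $T$.} For $0\le t\le T$ and $s=T-t$ let
\[
\Omega^1_t=\{\rho\le r(z,s)\},\qquad \Omega^2_t=\{\rho\le r(z,s+u(z,\theta,s))\},
\]
where $r(\pm2/J,0)=0$. For $t<T$ their boundaries $M^i_t$ are embedded tori. They move inward with positive speed, and by mean curvature in $g$ because of Lemma \ref{back} and Proposition \ref{exact}. So their mean curvature is positive. The mean of $w^2$ over $\theta$ is at least $A^2/6$, whereas $v=o(1)A$. Hence $M^1_t\ne M^2_t$ for $t<T$.

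Both flows are smooth up to time $T$ away from $p_\pm$. The radius function of the first satisfies $r^2\in2\sigma(1+s\cS)$, and that of the second differs from it by $O(K^{-\infty})$ with all derivatives. So both curvatures are $O(\sigma^{-1/2})=O(s^{-1/2})$. Since $q$ vanishes to infinite order at $\pm2/J$, the parabolic rescalings at $(p_\pm,T)$ converge to the shrinking cylinder $\rho^2=2s$. This proves (a).

By \eqref{flat}, $u(z,\theta,0)=0$ wherever $\kappa(z)=0$. Thus
\begin{equation}\label{lobe}
\Omega^1_T\cap\{|z|\ge2/J\}=\Omega^2_T\cap\{|z|\ge2/J\}.
\end{equation}

\medskip
\emph{Step 4: the flows after time $T$.} We use the following standard facts, see \cite{Wh} and, for Riemannian manifolds, \cite{HW}. The level set flow is the largest weak set flow starting in a given closed set. It is closed in spacetime, has the semigroup property, and agrees with the classical flow while that exists. Being a weak set flow is a local property, and weak set flows avoid smooth barriers. For a compact region whose smooth boundary has positive mean curvature,
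\begin{equation}\label{nest}
\Omega_{t'}\subset\operatorname{int}\Omega_t\qquad\text{for }t'>t .
\end{equation}

By closedness and \eqref{nest}, the level set flow $\Omega^i_t$ of $\Omega^i_0$ is given by Step 3 for all $t\le T$. The interior of $\Omega^i_T$ does not meet $\{|z|=2/J\}$. So for $t>T$ the set $\Omega^i_t$ is the disjoint union of the compact sets
\[
Y^i_t=\Omega^i_t\cap\{|z|>2/J\},\qquad \widetilde Y^i_t=\Omega^i_t\cap\{|z|<2/J\}.
\]
Let $\tau>0$. For $t\ge T+\tau$ these sets stay a fixed positive distance apart, so each is a weak set flow. By \eqref{lobe}, $Y^1_{T+\tau}\subset\Omega^2_T$. Maximality gives $Y^1_t\subset\Omega^2_{t-\tau}$, and letting $\tau\to0$ we get $Y^1_t\subset Y^2_t$. By symmetry,
\[
Y^1_t=Y^2_t\qquad\text{for all }t>T .
\]

Now take $\tau=4^{-J}$. Then $\widetilde Y^i_{T+\tau}\subset\{\rho^2<4\tau\}$. Since $g$ is $C^1$-close to $g_0$, the tubes $\rho^2=4\tau-\frac12(t-T-\tau)$ shrink more slowly than their mean curvature. Hence $\widetilde Y^i_t$ stays inside them. It has no interior at time $T+9\tau$, and by \eqref{nest} it is empty afterwards. Thus $\Omega^1_t=\Omega^2_t$ for $t\ge t_1:=T+10\cdot4^{-J}$.

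Finally, $\Omega^i_0$ contains a $g_0$-ball centered at $\{z=\ell,\rho=0\}$ whose radius $R$ does not depend on $J$. The concentric balls of radius $(R^2-5t)^{1/2}$ shrink faster than their mean curvature, so they stay in $\Omega^i_t$. Hence $M^i_t\neq\emptyset$ for $t\le t_2:=R^2/6$. For large $J$ we have $t_1<t_2$, and (b) follows. \qed

\section{Proof of the Two Propositions}

\subsection{Proof of Proposition \ref{approx}.}
For $j\ge J$ let $s_j=\lambda_j^{-13/2}$, and let $z_j>0$ be the point with $x=j$. We use modes $e^{\varphi+ik\theta}$ with
\begin{equation}\label{phase}
\varphi=\psi(s)-\int_{z_*}^zP(z',s)\,dz',
\end{equation}
where $P$ is close to
\[
P_0=a^{-1/2}\big(k^2r^{-2}-\psi'(s)\big)^{1/2},\qquad \re P_0>0 .
\]
The following lemma is proved in Appendix B. Throughout, $s\le s_0$.

\begin{lemma}\label{wkb}
{\rm(a)} Let $j\ge J$, $k=\lambda_j^5$, $z_*=z_j$ and $\psi'=(1-2^{-16})\lambda_j^{12}$. On $\{z>0,\ j\le x\le j+\frac32,\ 0\le s\le2s_j\}$ there is a real $P$ with
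\[
P=P_0+O(\lambda_j^{5+\varepsilon}),\qquad|\partial_z^i\partial_s^lP|\le C\lambda_j^{7+4l+\varepsilon},
\]
such that all derivatives of $e^{-\varphi-ik\theta}L e^{\varphi+ik\theta}$ are $O(\lambda_j^{-\infty})$.

{\rm(b)} Let $k\in\{1,2\}$, $z_*=\ell$ and $\psi=-(1+i)s^{-21/20}$. On $\{0\le z\le\ell+1,\ s>0\}$ there is a complex $P$ with
\[
P=P_0+O(s^{-1-\varepsilon}),\qquad|\partial_z^i\partial_s^lP|\le Cs^{-41/40-l-\varepsilon},
\]
such that all derivatives of $e^{-\varphi-ik\theta}L e^{\varphi+ik\theta}$ are $O(s^\infty)$.
\end{lemma}

\emph{The short modes.} For $j\ge J$ let $k_j=\lambda_j^5$, and let $\varphi_j$ be the phase in (a), extended evenly in $z$. Its additive constant is chosen below. On the cylindrical part $\{x\le J+\frac12\}$ we take $k_{J-1}=3$ and
\[
\varphi_{J-1}=-\lambda_J^7+\frac92\log\frac\sigma q-\frac12\log(1-4\Gamma s)-\frac{\Gamma z^2}{1-4\Gamma s},\qquad\Gamma=J\lambda_J^6 .
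\]
Here $\Gamma s=o(1)$, and $Le^{\varphi_{J-1}+3i\theta}=0$ exactly. It suffices to describe these modes for $z\ge0$.

On the bulge $\{j\le x\le j+\frac12\}$, for $s\le2s_j$, we have $a=1$ and $r=(1+o(1))\lambda_j^{-1}$. The formulas for $P_0$ and $\varphi_{J-1}$ give there
\begin{equation}\label{rates}
-\partial_z\varphi_j=(2^{-8}+o(1))\lambda_j^6,\qquad-\partial_z\varphi_{j-1}\ge2^{-6}\lambda_j^6\qquad(j\ge J).
\end{equation}
For $j\ge J$ we have $c\lambda_j^6\le-\partial_z\varphi_j\le C\lambda_j^7$ on the whole domain of $\varphi_j$. On the neck $\{j+\frac58\le x\le j+\frac34\}$, where $r\le2\lambda_j^{-2}$, we have $-\partial_z\varphi_j\ge c\lambda_j^7$. For all $j\ge J-1$ we have $|\partial_s\varphi_j|\le C\lambda_j^{12}$, so
\begin{equation}\label{frozen}
|\varphi_j(z,s)-\varphi_j(z,0)|\le C\lambda_j^{11/2}.
\end{equation}

Choose the constants successively so that $\varphi_j=\varphi_{j-1}$ at $x=j+\frac14$, $s=0$. An $x$-interval of fixed length near $j$ has $z$-length comparable to $j^{-2}$. Hence \eqref{rates} and \eqref{frozen} give, for $s\le2s_j$,
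\begin{equation}\label{cross}
\begin{aligned}
\varphi_j&\le\varphi_{j-1}-cj^{-2}\lambda_j^6&&\text{if }j\le x\le j+\tfrac18,\\
\varphi_{j-1}&\le\varphi_j-cj^{-2}\lambda_j^6&&\text{if }j+\tfrac38\le x\le j+\tfrac12 .
\end{aligned}
\end{equation}
We have $\varphi_{J-1}=-\lambda_J^7+O(\lambda_J^6)$. From $x=j+\frac14$ to $x=j+\frac54$, the function $\varphi_j(\cdot,0)$ drops by an amount between $cj^{-2}\lambda_j^7$ and $C\lambda_j^7$. Summing these drops and using \eqref{rates} and \eqref{frozen}, we get on the domain of $\varphi_j$
\begin{equation}\label{size}
-C\lambda_j^7\le\varphi_j\le-cj^{-2}\lambda_j^7\qquad(j\ge J-1).
\end{equation}
On the same domain,
\begin{equation}\label{Kj}
c\lambda_j^{13/2}\le K\le C\lambda_j^7 .
\end{equation}

\medskip
\emph{The long modes.} Let $\varphi_+$ be the phase in (b) with $k_+=1$. Let $\varphi_-$ be the reflection in $z$ of the phase in (b) with $k_-=2$. They are defined on the arcs $[0,\ell+1]$ and $[-\ell-1,0]$ of $\T$. In case (b) the argument of $P_0$ is $-3\pi/8+o(1)$, so $\re P$ is comparable to $s^{-41/40}$. Thus each $\re\varphi_\pm$ decreases at this rate along its arc, starting from $z=0$. The two phases agree at the point $\ell=-\ell$ of $\T$, and
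\begin{equation}\label{long}
\re\varphi_\pm=-(1+o(1))s^{-21/20}.
\end{equation}

\medskip
\emph{Gluing.} We use the following cutoffs, with values in $[0,1]$.
\begin{itemize}
\item For $j\ge J$, $\chi_j$ is $\chi(s/s_j)$ times a fixed function of $x-j$ that equals $1$ on $[\frac18,\frac{11}8]$ and has compact support in $(0,\frac32)$.
\item $\chi_{J-1}$ is a fixed function of $x-J$ that equals $1$ on $(-\infty,\frac38]$ and has support in $(-\infty,\frac12)$.
\item $\chi_+(z)$ equals $1$ on $[1/J,\ell+\frac12]$, has compact support in $(0,\ell+1)$, and has derivatives bounded by powers of $J$. Its reflection is $\chi_-$.
\end{itemize}
With $\alpha$ running over $+,-,J-1,J,\dots$, define
\[
w=\sum_\alpha\chi_\alpha\re e^{\varphi_\alpha+ik_\alpha\theta},\qquad A=\sum_\alpha\chi_\alpha e^{\re\varphi_\alpha}.
\]
The sums are locally finite on $X$. Each point lies in at most three supports, and at least one cutoff equals $1$ there. This gives (i).

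Suppose that $s\le\kappa(z)$, and let $j=\max(J,\lfloor x\rfloor)$. Then $s\le\lambda_j^{-7}$, and one of $\chi_{j-1},\chi_j$ equals $1$. By \eqref{size} and \eqref{long}, the corresponding index $\beta$ satisfies
\begin{equation}\label{late}
\re\varphi_\pm\le\varphi_\beta-\tfrac12s^{-21/20}\qquad(s\le\kappa).
\end{equation}

We claim that every mode is cut off only where it is negligible. Precisely, suppose that a point lies in the support of $\chi_\alpha$ and that $\chi_\alpha$ is not identically $1$ near it. Then there is $\beta$ with $\chi_\beta=1$ at this point and
\begin{equation}\label{dom}
\re\varphi_\alpha\le\re\varphi_\beta-\sqrt K .
\end{equation}
There are four cases.
\begin{enumerate}
\item $\alpha=j$ and $s\ge s_{j+1}$. Then $j\ge J$, since $s_0<s_J$, and a long mode has cutoff $1$. By \eqref{long} the real part of its phase is at least $-C\lambda_j^{273/40}$. As $273/40<7$, the claim follows from \eqref{size} and \eqref{Kj}.
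\item $\alpha=j$ and $s<s_{j+1}$. The time cutoffs of the modes $j-1,j,j+1$ equal $1$. Either $j\ge J$ and $x\le j+\frac18$, or $x\ge j+\frac{11}8$. Use \eqref{cross} and \eqref{Kj}, with $\beta=j-1$ or $\beta=j+1$ respectively.
\item $\alpha=\pm$ and $|z|\le1/J$. Here $\kappa=s_0\ge s$, so \eqref{late} applies.
\item $\alpha=\pm$ and the point is within $\frac12$ of the far end of the arc. The other long mode has cutoff $1$, and the real part of its phase is larger by at least $cs^{-41/40}\ge\sqrt K$.
\end{enumerate}

The bound $A\le e^{-\sqrt K}$ follows from \eqref{size}, \eqref{Kj} and \eqref{long}. By \eqref{Kj}, differentiating a short mode or its cutoff costs a power of $K$, and a first derivative costs at most $CK^2$. Differentiating a long mode costs a power of $1/s$, and a first derivative costs at most $Cs^{-41/20}$. If $s\ge\kappa$ then $1/s\le2K$. If $s\le\kappa$ then \eqref{late} absorbs every power of $1/s$. Together with \eqref{dom} this proves (ii).

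The function $Lw$ consists of the errors in Lemma \ref{wkb} and of terms in which a cutoff is differentiated. The former are $O(K^{-\infty})A$, by \eqref{Kj} and $s\le1/K$. The latter are $O(K^Ne^{-\sqrt K})A$, by \eqref{late} and \eqref{dom}. The same holds for their derivatives, which proves (iv).

Let $A^*$ be the largest $e^{\re\varphi_\alpha}$ among the modes whose support contains the given point. By \eqref{dom}, $A^*\le A\le3A^*$, and locally $A^*$ is the maximum over those modes whose cutoff is identically $1$. On $[0,\ell]$ all $\re\varphi_\alpha$ are nonincreasing in $z$, except $\re\varphi_-$ on $[\ell-1,\ell]$, which lies below $\re\varphi_+$. So $A^*$ is nonincreasing on $[0,\ell]$, and likewise nondecreasing on $[-\ell,0]$. For $|z|\le\lambda_J^{-4}$ we have $\log A^*=\varphi_{J-1}=-\lambda_J^7+o(1)$. This proves (iii). \qed

\subsection{Proof of Proposition \ref{exact}.}
The metric acts in \eqref{F} mainly through $\dv_\mu(B\nabla w)$. We cannot simply solve for $B$, since $\nabla w$ may vanish, so we also correct $w$. Put $\bn=\nabla w/A$. Its derivatives are bounded by powers of $K$.

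For $p=(z,\theta,s)\in X$ let $U_p$ be the set of $(z',\theta',s')\in X$ with $|z'-z|,|s'-s|\le K(p)^{-3}$. By Proposition \ref{approx}(ii), $K$ and $A$ vary by bounded factors on $U_p$ and on its double. For integers $l\ge0$ define
\[
\|f\|_{l,m}=\sup_{p\in X}\frac{K(p)^m}{A(p)}\,\|f\|_{C^{l+1/2}(U_p)} .
\]
Here $C^{l+1/2}$ is the parabolic H\"older space, in which $\partial_s$ counts as two derivatives.

\begin{lemma}\label{linear}
There is a linear map $F\mapsto(v,Z)$, where $v$ is a function and $Z=Z^z\partial_z+Z^\theta\partial_\theta$, such that
\begin{equation}\label{lin}
Lv+\dv_\mu(|\bn|^2Z)=F .
\end{equation}
For each $l$ there is $N_l$ such that, for all $m\ge N_l$,
\[
\|v\|_{l+2,m-N_l}+\|Z\|_{l+4,m-N_l}\le C_{l,m}\|F\|_{l,m}.
\]
\end{lemma}

We assume this lemma for the moment. Given $F$, take $(v,Z)$ from it and set
\[
B=A^{-1}\big(Z\otimes\bn+\bn\otimes Z-\langle Z,\bn\rangle I\big).
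\]
Then $B$ is symmetric and trace-free, and $B\nabla w=|\bn|^2Z$. By \eqref{F} and \eqref{lin}, $\cF(w+v,B)=F+R(F)$, where
\[
R(F)=Lw+\dv_\mu\big[(e^B-I-B)\nabla w+(e^B-I)\nabla v\big]+Q(w+v,B).
\]

\emph{Existence.} In this step $N$ denotes exponents that do not depend on $m$. If $\|F\|_{0,m}\le1$, then
\[
\|v\|_{C^{5/2}(U_p)}\le C_mK^{N-m}A,\qquad\|B\|_{C^{9/2}(U_p)}\le C_mK^{N-m},
\]
with $K$ and $A$ evaluated at $p$. If $m$ is large, and then $J$ is large, Lemma \ref{expand} applies to $u=w+v$, because $|\bu|\le CK^NA\le K^{-2}$. For $F,F'$ in the unit ball of $\|\cdot\|_{0,m}$ we obtain
\begin{align}
\|R(F)\|_{C^{1/2}(U_p)}&\le C_m\big(K^{-m-1}+K^{N-2m}+K^NA\big)A,\label{R1}\\
\|R(F)-R(F')\|_{0,m}&\le C_m\sup_X\big(K^{N-m}+K^NA\big)\,\|F-F'\|_{0,m}.\notag
\end{align}
Fix such an $m=m_0\ge N+1$. Since $A\le e^{-\sqrt K}$ and $\inf K\to\infty$ as $J\to\infty$, the map $-R$ is a contraction of the unit ball for large $J$. Its fixed point $F$ gives $\cF(w+v,B)=0$.

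If $\|F\|_{0,m}\le C_m$ for some $m\ge m_0$, then \eqref{R1} holds for this $m$, with a new constant, and gives $\|F\|_{0,m+1}\le C_{m+1}$. No further condition on $J$ arises, since the smallness needed for Lemma \ref{expand} is already known. So $\|F\|_{0,m}\le C_m$ for all $m$.

\medskip
\emph{Smoothness.} Suppose that $\|F\|_{l,m}\le C_m$ for all $m$. By Lemma \ref{linear}, $\bB$ is bounded in $C^{l+5/2}(U_p)$, uniformly in $p$. Regard $B$ as given. Near $p$ the function $\tilde u=(w+v)/A(p)$ solves the local equation
\[
L\tilde u+\dv_\mu\big((e^B-I)\nabla\tilde u\big)+A(p)\sum Q_{ik}\big(z,s,A(p)\tilde\bu,\bB\big)\tilde\bu_i\tilde\bu_k=0 .
\]
This equation is parabolic, since $B$ and $K^NA$ are small. Its data, the $C^{5/2}$ norm of $\tilde u$, and all derivatives of $\tilde u(\cdot,s_0)$ are bounded by powers of $K(p)$. For the last point, note that the construction below gives $v=0$ at $s=s_0$.

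Apply the Schauder estimates to difference quotients in $z$ and $\theta$, after the rescaling described in the proof of Lemma \ref{damp}, and recover the $s$-derivatives from the equation. This bounds $\tilde u$ in $C^{l+9/2}(U_p)$ by a power of $K(p)$. By \eqref{lin}, $\|F\|_{l+2,-N}\le C$ for some $N$. Interpolation on $U_p$ with the bounds $\|F\|_{0,m}\le C_m$ gives $\|F\|_{l+1,m}\le C_m$ for all $m$.

By induction $\|F\|_{l,m}\le C_{l,m}$ for all $l$ and $m$. Lemma \ref{linear} now gives the asserted bounds for $v$ and $B$. \qed

\medskip
To prove Lemma \ref{linear} we solve equations with a large damping term.

\begin{lemma}\label{damp}
Let $W=K^{88}$ or $W=K^{88}|\bn|^2$. Let $f=(L-W)^{-1}F$ be the solution of $Lf-Wf=F$ on $X$ with $f=0$ at $s=s_0$. Then $\|f\|_{l+2,m-N}\le C_{l,m}\|F\|_{l,m}$, where $N$ does not depend on $m$.
\end{lemma}

\begin{proof}
This is a forward parabolic problem in the time $-s$ on a closed torus, with smooth coefficients for $s>0$. So $f$ exists and is unique. We first show that for each $(z,s)$ and each real $h\in H^1(S^1)$,
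\begin{equation}\label{gap}
K^7\int h^2\,d\theta\le\int(h_\theta^2+Wh^2)\,d\theta .
\end{equation}
This is clear if $W=K^{88}$. In the other case we use Nazarov's form of Tur\'an's lemma \cite{Na}: if $\Pi$ is a trigonometric polynomial with at most $d$ nonzero coefficients and $\Sigma\subset S^1$ has positive measure, then
\[
\sum_k|\widehat\Pi(k)|\le(C/|\Sigma|)^{d-1}\sup_\Sigma|\Pi| ,
\]
with an absolute constant $C$. Take $\Pi=w_\theta$, $d=6$ and $\Sigma=\{|w_\theta|\le K^{-40}A\}$. The left side is at least $A$, so $|\Sigma|\le CK^{-8}$. Outside $\Sigma$ we have $|\bn|\ge K^{-40}$, because $r\le1$. Since $\max h^2\le C\int(h^2+h_\theta^2)$, we get
\[
\int h^2\le CK^{-8}\int(h^2+h_\theta^2)+K^{80}\int|\bn|^2h^2 .
\]
As $K$ is large, \eqref{gap} follows.

Let $G=K^m/A$. It does not depend on $\theta$, and $|G_z|+|G_s|\le C_mK^3G$. Integrating over $\T\times S^1$ and using \eqref{gap},
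\begin{align*}
\frac12\frac d{ds}\int G^2f^2
&=\int G^2\Big[af_z^2+\Big(a_z+2a\frac{G_z}G-b\Big)ff_z+\frac{f_\theta^2}{r^2}\\
&\qquad\qquad+\Big(W+\frac{G_s}G\Big)f^2+fF\Big]\\
&\ge\int G^2\big[(K^7-C_mK^6)f^2-F^2\big].
\end{align*}
The function $K^7-C_mK^6$ is bounded below by a constant depending only on $C_m$. Gronwall's inequality, applied downward from $s_0$, gives $\sup_s\int G^2f^2\le C_m\|F\|_{0,m}^2$.

Near $p$ rescale $z,\theta,s$ by $\delta$, $\delta/r(p)$, $\delta^2$, where $\delta=K(p)^{-N}$ and $N$ is large depending on $l$. The equation becomes uniformly parabolic, with coefficients bounded in $C^{l+1/2}$. The local Schauder estimates \cite[Chapter IV]{LSU}, in the interior and up to the initial time, now bound $\|f\|_{C^{l+5/2}(U_p)}$ by the $L^2$ norm of $f$ and the $C^{l+1/2}$ norm of $F$ on the double of $U_p$. The loss is a power of $K(p)$ that does not depend on $m$.
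\end{proof}

\begin{proof}[Proof of Lemma \ref{linear}]
A bar denotes the mean over $\theta$. We say that $f$ is of order $i$ if $\|f\|_{l+i,m-N}\le C\|F\|_{l,m}$ for all $m\ge N$, with some $N$ independent of $m$. We remove $F$ in four steps.

\emph{Gain of regularity.} Let
\[
v_1=(L-K^{88})^{-1}F,\qquad v_2=-(L-K^{88})^{-1}(K^{88}v_1).
\]
By Lemma \ref{damp} they are of orders $2$ and $4$. Hence $F_1:=F-L(v_1+v_2)=-K^{88}v_2$ is of order $4$.

\emph{The total integral.} Take $\zeta(z)$ with support in $\{|z|\le\lambda_J^{-4}\}$, with $\int\zeta=1$ and with derivatives bounded by powers of $\lambda_J$. Let $v_3=h(s)\zeta(z)$, where
\[
\mu(0,s)h'(s)=\int_\T\mu\bar F_1\,dz,\qquad h(s_0)=0 .
\]
On the support of $\zeta$ the function $\mu$ does not depend on $z$, and $Lv_3=h'\zeta+h\zeta''$. So $F_2:=F_1-Lv_3$ satisfies $\int_\T\mu\bar F_2\,dz=0$.

By Proposition \ref{approx}(iii) and the monotonicity of $K$, for $m\ge0$ we have
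\begin{equation}\label{mono}
(K^{-m}A)(z',s)\le3(K^{-m}A)(z,s)
\end{equation}
if $0\le z\le z'\le\ell$ or $-\ell\le z'\le z\le0$. Moreover $K$ and $A$ vary by bounded factors on $\operatorname{supp}\zeta\times(0,s_0]$. It follows that $h'\zeta$, $v_3$ and $F_2$ are of order $4$.

\emph{The mean over $\theta$.} The function
\[
\Psi=-\mu^{-1}\int_z^\ell\mu\bar F_2\,dz'=\mu^{-1}\int_{-\ell}^z\mu\bar F_2\,dz'
\]
is well defined on $\T$. Using the first formula for $z\ge0$, the second for $z\le0$, and \eqref{mono}, we see that $\Psi$ is of order $4$. By Proposition \ref{approx}(i), $\overline{|\bn|^2}\ge\frac16$. Put $Z^z=\Psi/\overline{|\bn|^2}$ and $\Theta=|\bn|^2/\overline{|\bn|^2}$. Then
\[
F_3:=F_2-\mu^{-1}\partial_z(\mu|\bn|^2Z^z)=F_2-\Theta\bar F_2-\Theta_z\Psi
\]
is of order $4$, and $\bar F_3=0$ because $\bar\Theta=1$.

\emph{The remainder.} Let $\Xi$ be the $\theta$-primitive of $F_3$ with mean zero, and set
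\[
\xi=(L-K^{88}|\bn|^2)^{-1}\Xi,\qquad v_4=\xi_\theta,\qquad Z^\theta=-K^{88}\xi .
\]
By Lemma \ref{damp}, $\xi$ is of order $6$. Since $L$ commutes with $\partial_\theta$, we have $Lv_4+\partial_\theta(|\bn|^2Z^\theta)=F_3$.

Thus $v=v_1+v_2+v_3+v_4$ and $Z$ satisfy \eqref{lin} and the required bounds, and $v=0$ at $s=s_0$.
\end{proof}

\section{Appendix}

\noindent\emph{Appendix A: The rotationally symmetric flow.}

\begin{proof}[Proof of Lemma \ref{back}]
In $g_0$, the surfaces $\rho^2=2y(z,s)$ have normal speed and mean curvature
\[
V=\frac{y_s}{\sqrt{2y+y_z^2}},\qquad H=\frac{1+\cN(y)}{\sqrt{2y+y_z^2}},\qquad\cN(y)=\frac{y_z^2-2yy_{zz}}{2y+y_z^2}.
\]
We solve $y_s=1+\cN(y)$, $y(\cdot,0)=q$, to infinite order at $s=0$. In this construction the functions are defined on $\{s>-q/2,\ |s|\le c\}$, where $c$ may decrease from step to step but does not depend on $J$.

The class $\cS$ is an algebra, stable under $\partial_z$ and $\sigma\partial_s$. It contains the real powers of those of its elements that have a positive lower bound. By \eqref{q} it contains $\sigma$, $s/\sigma$ and $q^{(i)}/\sigma$. If $y\in\sigma(1+s\cS)$, then $y/\sigma=1+O(|s|^{1/2})$, and $y_z/y$ and $y_{zz}/y$ belong to $\cS$. From
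\[
\cN(y)=y\,\frac{(y_z/y)^2-2y_{zz}/y}{2+y(y_z/y)^2}
\]
we get $\cN(y)\in\sigma\cS$. For two such functions, $y-\tilde y\in s^n\sigma\cS$ implies $\cN(y)-\cN(\tilde y)\in s^n\sigma\cS$.

For $0\le\tau\le1$ we have $\tau\sigma\le q+\tau s\le2\sigma$. So if $f\in\sigma\cS$, then $f(z,\tau s)$ is bounded in $\sigma\cS$, uniformly in $\tau$. Consequently $\int_0^s$ maps $s^n\sigma\cS$ into $s^{n+1}\sigma\cS$. The iterates
\[
y_0=\sigma,\qquad y_{n+1}=\sigma+\int_0^s\cN(y_n)\,ds'
\]
therefore satisfy $y_{n+1}-y_n\in s^{n+1}\sigma\cS$.

Form the Borel sum $y=\sigma+\sum_n\chi(|s|/\delta_n)(y_{n+1}-y_n)$. The derivatives of order less than $k$ of $s^k\chi(|s|/\delta)$ tend to $0$ with $\delta$. Hence we can choose $\delta_n\to0$, independently of $J$, so that $y-y_n\in s^{n+1}\sigma\cS$ for every $n$. Then $\mathcal E:=y_s-1-\cN(y)$ lies in $s^n\cS$ for every $n$, so all its derivatives are $O(|s|^\infty)$. By \eqref{q}, $|\cN(y)|$ and $y_z^2/2y$ are at most $\frac1{10}$ on $D$. Thus $\frac12\le y_s\le2$ and $\frac12\le a\le1$. The function $y$ is even in $z$, and it equals $\sigma$ over every interval on which $q$ is constant.

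Put $\eta=\chi(s/2s_0)V(H-V)$ for $s>0$, and $\eta=0$ for $s\le0$. Since $V(H-V)=-y_s\mathcal E/(2y+y_z^2)$, all derivatives of $\eta$ are $O(|s|^\infty)$. Adding $\eta\,ds^2$ to $g_0$ changes neither the induced metrics of the level sets nor their normal directions. For $0<s\le2s_0$ the new speed satisfies $V_1^2=V^2+\eta=VH$. The product of speed and mean curvature is the logarithmic derivative of the area element along the normal trajectories, so it is unchanged: $V_1H_1=VH$. Hence $H_1=V_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{expand}]
The level sets of a function $f$ move by mean curvature with time $-f$ exactly when
\begin{equation}\label{arrival}
\partial_\alpha\Big(\frac{\omega\,g^{\alpha\beta}f_\beta}{|df|}\Big)-\frac\omega{|df|}=0,\qquad\omega=\sqrt{\det g}.
\end{equation}
Take $g=g_B$ in the coordinates $(z,\theta,s)$. The quantities $\omega$ and $g^{s\beta}$ do not depend on $B$, so $f=s$ is a solution. The linearization of \eqref{arrival} at $f=s$, in the direction $u$, is
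\[
\mu\Big(u_s+\frac{g^{sz}}{g^{ss}}u_z\Big)+\partial_\alpha(\mu\gamma^{\alpha\beta}u_\beta),\qquad
\mu=\frac\omega{|ds|},\quad\gamma^{\alpha\beta}=g^{\alpha\beta}-\frac{g^{\alpha s}g^{s\beta}}{g^{ss}} .
\]
Here $\gamma$ is the inverse of the induced metric, which is $e^B$ in the frame $e_1,e_2$. Moreover
\[
\mu=\frac{y_s(1+\cN(y))}{\sqrt{2y+y_z^2}},\qquad\frac{g^{sz}}{g^{ss}}=-\frac{y_zy_s}{2y+y_z^2},\qquad a=\frac{2y}{2y+y_z^2}.
\]
So the linearization is $\mu[Lu+\dv_\mu((e^B-I)\nabla u)]$ with $b=g^{sz}/g^{ss}+(\mu a)_z/\mu$. The stated properties of $a,b,\mu$ follow from these formulas.

Now let $f=s\circ\Phi_u^{-1}$, which equals $s-u$ to first order in $u$. Then $df=(ds-u_zdz-u_\theta d\theta)/(1+u_s)$, and $\cF$ is $-(1+u_s)|df|/\omega$ times the left side of \eqref{arrival}, evaluated at the image point. Since $\cF(0,B)=0$ for every $B$, replacing $B$ by $B\circ\Phi_u^{-1}$ does not affect the part of $\cF$ that is linear in $u$. That part is therefore $Lu+\dv_\mu((e^B-I)\nabla u)$.

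Finally, the mean curvature of the image surface is a smooth function of the spatial $2$-jet of $u$ and of the $1$-jet of the metric at the image point. By the chain rule the latter is a smooth function of $(z,s,\bu,\bB)$. In the stated range the image point lies in $D\times S^1$, with a comparable value of $\sigma$. The metric $g_1$, its inverse, the frame and all their derivatives are bounded by powers of $1/\sigma$. Taylor's formula in $\bu$ gives \eqref{F} and the bounds on $Q_{ik}$.
\end{proof}

\medskip
\noindent\emph{Appendix B: The approximate modes.}

\begin{proof}[Proof of Lemma \ref{wkb}]
For $\varphi$ as in \eqref{phase},
\[
e^{-\varphi-ik\theta}Le^{\varphi+ik\theta}=a\,(P^2-P_0^2-\cD P),\qquad
\cD P=P_z+\frac baP+\frac1a\int_{z_*}^zP_s\,dz' .
\]
Let $(\lambda,\nu)=(\lambda_j,4)$ in case (a) and $(\lambda,\nu)=(1/s,1)$ in case (b). Write $U\in\cT^m$ if $|\partial_z^i\partial_s^lU|\le C\lambda^{m+\nu l+\varepsilon}$ for all $i,l$ and $\varepsilon>0$. In both cases $\sigma\ge c\lambda^{-\nu}$ on the domain. So $\cS\subset\cT^0$, and $\cD$ maps $\cT^m$ into $\cT^{m+\nu}$.

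In case (a) we have $c\lambda^{-2}\le r\le(1+o(1))\lambda^{-1}$ and
\[
P_0=a^{-1/2}\lambda^5r^{-1}\big(1-(1-2^{-16})\lambda^2r^2\big)^{1/2}.
\]
The expression under the last root lies in $\cT^0$ and between $2^{-17}$ and $1$. In case (b),
\[
P_0=a^{-1/2}s^{-41/40}\big(-\tfrac{21}{20}(1+i)+k^2r^{-2}s^{41/20}\big)^{1/2},
\]
and $r^{-2}s^{41/20}\in\cT^{-21/20}$. Thus $P_0\in\cT^{m_+}$ and $1/P_0\in\cT^{-m_-}$, where $(m_-,m_+)=(6,7)$ in case (a) and $m_-=m_+=41/40$ in case (b). The number $d=2m_--m_+-\nu$ equals $1$ and $1/40$ respectively.

We look for $P=P_0+U$. Define $U_0=0$ and
\[
U_{n+1}=\frac{\cD P_0+\cD U_n-U_n^2}{2P_0}.
\]
Then $U_1\in\cT^{m_--d}$. Since $m_--\nu\ge d>0$, induction gives
\[
U_n\in\cT^{m_--d},\qquad U_{n+1}-U_n\in\cT^{m_--(n+1)d}.
\]
The functions $\chi(1/(\delta\lambda))$ are bounded in $\cT^0$, uniformly in $\delta$. So for $\delta_n\to0$ fast enough, independently of $j$ and $J$, the Borel sum
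\[
U=\sum_n\chi\big(1/(\delta_n\lambda)\big)(U_{n+1}-U_n)
\]
satisfies $U-U_n\in\cT^{m_--(n+1)d}$ for every $n$. It follows that $P^2-P_0^2-\cD P$ lies in every $\cT^m$. In case (a), $U$ is real and lies in $\cT^5$. In case (b), $U\in\cT^1$. These are the assertions of the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} S. Angenent, N. Sesum and Q. Sun, \emph{No hairs form under planar curve shortening flow}, arXiv:2612.11679.

\bibitem{DH} J. M. Daniels-Holgate and O. Hershkovits, \emph{Backwards uniqueness for mean curvature flow with asymptotically conical singularities}, arXiv:2507.16805.

\bibitem{DHS} J. M. Daniels-Holgate, O. Hershkovits and G. Sz\'ekelyhidi, \emph{Generic mean curvature flow has finitely many singularities}, arXiv:2610.12763.

\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v Sver\'ak, \emph{Backward uniqueness for parabolic equations}, Arch. Ration. Mech. Anal. 169 (2003), 147--157.

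\bibitem{HW} O. Hershkovits and B. White, \emph{Avoidance for set-theoretic solutions of mean-curvature-type flows}, Comm. Anal. Geom. 31 (2023); arXiv:1809.03026.

\bibitem{Hu} H. Huang, \emph{Backwards uniqueness of the mean curvature flow}, Geom. Dedicata 203 (2019), 67--71.

\bibitem{HZ} Y. Huang and X. Zhao, \emph{On the rate of convergence of cylindrical singularity in mean curvature flow}, arXiv:2510.23499.

\bibitem{Ko} B. Kotschwar, \emph{A short proof of backward uniqueness for some geometric evolution equations}, Internat. J. Math. 27 (2016), 1650102.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LM} M.-C. Lee and J. M. S. Ma, \emph{Uniqueness theorems for non-compact mean curvature flow with possibly unbounded curvatures}, Comm. Anal. Geom. 29 (2021).

\bibitem{Me} V. Z. Meshkov, \emph{On the possible rate of decay at infinity of solutions of second order partial differential equations}, Math. USSR-Sb. 72 (1992), 343--361.

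\bibitem{Mi} K. Miller, \emph{Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients}, Arch. Ration. Mech. Anal. 54 (1974), 105--117.

\bibitem{Na} F. L. Nazarov, \emph{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, St. Petersburg Math. J. 5 (1994), 663--717.

\bibitem{Pl} A. Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. 11 (1963), 95--100.

\bibitem{Se} R. T. Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. 15 (1964), 625--626.

\bibitem{Si} L. Simon, \emph{Stable minimal hypersurfaces in $\R^{N+1+\ell}$ with singular set an arbitrary closed $K\subset\{0\}\times\R^\ell$}, Ann. of Math. 197 (2023), 1205--1234.

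\bibitem{Ts} R. Tsiamis, \emph{Mean curvature flows with prescribed singular sets}, arXiv:2604.14139.

\bibitem{Wa} L. Wang, \emph{Uniqueness of self-similar shrinkers with asymptotically conical ends}, J. Amer. Math. Soc. 27 (2014), 613--638.

\bibitem{Wh} B. White, \emph{The size of the singular set in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. 13 (2000), 665--695.

\end{thebibliography}

\end{document}
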